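# Sonin spaces and the geometric series

Claude

*Autonomous unpublished manuscript*

*A short proof of semilocal stability*

**Abstract.** Connes, Consani and Moscovici proved that the Sonin space attached to a finite set of places of $\mathbb Q$, containing the archimedean one, is isomorphic to the classical Sonin space through an explicit map $\theta_S$. We give an elementary proof. In the coordinate given by the module, $\theta_S$ is a product of operators $1-T_p$, where $T_p$ has norm $p^{-1/2}$ and moves supports away from the origin. The theorem then follows from the geometric series, with no Mellin transform and no duality argument. The same series yields their description of the semilocal Hardy–Titchmarsh transform.

**Contents.** 1. Introduction. 2. Semilocal framework. 3. Stability of the Sonin spaces. 4. Semilocal Hardy–Titchmarsh transform.

## 1. Introduction

Weil's criterion expresses the Riemann Hypothesis as a family of inequalities, each involving finitely many primes. The trace formula of [C] places each of them in a Hilbert space $L^2(X_S)$, where $S\ni\infty$ is a finite set of places of $\mathbb Q$. The functions which vanish near the origin together with their Fourier transform form the Sonin space. For $S=\{\infty\}$ this space was studied by de Branges [dB] and Burnol [B]. For general $S$, its infinite dimensionality has recently been used in [ACL] to prove a semilocal uncertainty principle.

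Connes and Consani [CC] first defined semilocal Sonin spaces as kernels of Toeplitz operators, and constructed injections between them as $S$ grows. With the geometric definition, recalled in §2, Connes, Consani and Moscovici proved the following stability theorem [CCM, Theorem 2]. Its proof is our main subject.

**Theorem A** (Theorem 3.3). *Let $S\ni\infty$ be a finite set of places and $\lambda>0$. The map $\theta_S$ restricts to a bounded bijection, with bounded inverse,*
$$\theta_S:\mathbf S_\lambda(\mathbb R,e_\infty)\longrightarrow \mathbf S_\lambda(X_S,\alpha).$$

The proof in [CCM, §§4.2, 4.4–4.7], the only one we know of, treats the two inclusions separately. One follows from a support argument on the adeles. For the other, $\theta_S$ is computed in the Mellin variable and inverted on the ambient space by means of a dual Hardy–Titchmarsh transform. The inverse is then shown to respect the Sonin conditions by duality with a second map $\eta_S$, whose own Mellin transform, support and Fourier properties have to be established.

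None of these steps is needed in §3. We write
$$\theta_S=\prod_{p\in S\setminus\{\infty\}}(1-T_p),\qquad (T_pf)(u):=p^{-1}f(u/p),$$
and observe that $T_p$ is a strict contraction of $L^2(\lambda,\infty)$ for every $\lambda\geq0$. This gives the invertibility and both inclusions at once.

We retain from [CCM] the relation between $\theta_S$ and the Fourier transform, which we reprove. For one prime, the expression $f(u)-p^{-1}f(u/p)$ also occurs there, in §4.6, as a step in the Mellin computation. The principle we apply to it is classical in Wiener–Hopf theory, where a factor that is invertible within a half-line carries one Toeplitz kernel onto another (see [CP]). The use of multiplicative convolution to produce Sonin functions goes back to Burnol [B]. Our contribution is the observation that this principle, applied directly in the variable $u$, proves the whole theorem.

In §4 we recover the other theorem stated in the introduction of [CCM], their Theorem 1. The notation is fixed in §4.1.

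**Theorem B** (§4.2). *Let $S\ni\infty$ be a finite set of places.*

(i) *For $f\in L^2(\mathbb R)^{ev}$ one has $\mathcal U(\eta_Sf)(s)=\prod_{p\in S\setminus\{\infty\}}L_p(\frac12-is)\cdot\mathcal Uf(s)$.*

(ii) *One has $\mathbb F_S\,\eta_S=\eta_S\,\mathbb F$.*

(iii) *The pair $(\mathbb S,\xi_S)$ is cyclic, and the unitary $\mathcal V_S:L^2(X_S)^{K_S}\to L^2(\mathbb R,dm_S)$ puts it in canonical form.*

(iv) *This pair is even. Its unique grading is $\mathbb F_S$, which $\mathcal V_S$ carries to the symmetry $s\mapsto-s$.*

## 2. Semilocal framework

This section recalls the definitions that enter the statements.

### 2.1. Notation

Products over $p$ run over the primes of $S$. Let
$$\mathbb A_S=\prod_p\mathbb Q_p\times\mathbb R,\qquad R_S=\prod_p\mathbb Z_p,\qquad \Gamma_+=\Big\{\prod_p p^{n_p}\ \Big|\ n_p\in\mathbb Z\Big\},\qquad\Gamma=\pm\Gamma_+ .$$
The group $\Gamma$ acts diagonally and preserves the module $|x|=\prod_{v\in S}|x_v|_v$. One sets $X_S=\mathbb A_S/\Gamma$, $C_S=\mathbb A_S^*/\Gamma$ and $L^2(X_S)=L^2(C_S,|x|\,d^*x)$.

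The fundamental domain $R_S^*\times\mathbb R_+^*$ identifies $C_S$ with $K_S\times\mathbb R_+^*$, where $K_S\simeq R_S^*$ is the kernel of the module. A $K_S$-invariant function is therefore a function of $u=|x|$. We normalize the Haar measure so that
$$L^2(X_S)^{K_S}=\mathcal H:=L^2((0,\infty),du)$$
for every $S$. For $S=\{\infty\}$ this identifies $L^2(\mathbb R)^{ev}$ with $\mathcal H$ by restriction.

The class $[\phi]$ of a function $\phi$ on $\mathbb A_S$ is the function $x\mapsto\frac12\sum_{\gamma\in\Gamma}\phi(\gamma x)$. For an $R_S^*$-invariant function $\varphi$ on $\prod_p\mathbb Q_p$ and an even function $f$ on $\mathbb R$, this reads
$$[\varphi\otimes f](u)=\sum_{\gamma\in\Gamma_+}\varphi(\gamma)f(\gamma u).\tag{1}$$

### 2.2. Fourier transform and Sonin spaces

Let $\alpha=\prod_{v\in S}e_v$, where $e_\infty(x)=e^{2\pi ix}$ and $e_p$ is the standard character of $\mathbb Q_p$, with kernel $\mathbb Z_p$. Fourier transforms are taken with self-dual measures. In particular, orthogonality of characters gives
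$$\widehat{1_{p^n\mathbb Z_p}}=p^{-n}\,1_{p^{-n}\mathbb Z_p}.\tag{2}$$

We write $\mathbb F$ for the Fourier transform of $L^2(\mathbb R)^{ev}$. The semilocal Fourier transform $\mathbb F_S$ is, by definition, the unitary operator such that
$$\mathbb F_S[\phi]=[\widehat\phi\,]\tag{3}$$
for all Bruhat–Schwartz functions $\phi$ on $\mathbb A_S$ [C, §VII]. We use only its restriction to $\mathcal H$, whose existence is checked independently in Remark 4.2.

For $\lambda\ge0$ let $\mathcal H_\lambda\subset\mathcal H$ be the closed subspace of functions vanishing almost everywhere on $(0,\lambda)$. Thus $\mathcal H_0=\mathcal H$. The Sonin spaces are
$$\mathbf S_\lambda(\mathbb R,e_\infty)=\mathcal H_\lambda\cap\mathbb F^{-1}\mathcal H_\lambda,\qquad \mathbf S_\lambda(X_S,\alpha)=\mathcal H_\lambda\cap\mathbb F_S^{-1}\mathcal H_\lambda .\tag{4}$$
As in [CCM, Theorem 2], the first is taken inside $L^2(\mathbb R)^{ev}$, the domain of $\theta_S$.

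Finally, let $\sigma_p$ be the function on $\mathbb Q_p$ equal to $1$ for $|x|_p=1$, to $-1/p$ for $|x|_p=p$, and to $0$ elsewhere. The map of Theorem A is
$$\theta_Sf:=[\sigma_S\otimes f],\qquad\sigma_S:=\bigotimes_p\sigma_p .$$

## 3. Stability of the Sonin spaces

### 3.1. The map $\theta_S$

**Proposition 3.1.** *Let $(T_pf)(u)=p^{-1}f(u/p)$ for $f\in\mathcal H$.*

(i) *One has $\theta_S=\prod_p(1-T_p)$.*

(ii) *For every $\lambda\geq0$, the map $\theta_S$ is a bounded bijection of $\mathcal H_\lambda$ onto itself, with bounded inverse.*

*Proof.* (i) Let $\gamma\in\Gamma_+$. Then $\sigma_S(\gamma)$ vanishes unless $\gamma=\prod_{p\in I}p^{-1}$ for a subset $I\subset S\setminus\{\infty\}$, in which case it equals $\prod_{p\in I}(-1/p)$. Hence (1) gives
$$\theta_S=\sum_I\prod_{p\in I}(-T_p)=\prod_p(1-T_p).$$

(ii) A change of variable gives $\|T_pf\|=p^{-1/2}\|f\|$. Moreover $T_p\mathcal H_\lambda\subset\mathcal H_\lambda$, because $u<\lambda$ implies $u/p<\lambda$. So $1-T_p$ is invertible on the Hilbert space $\mathcal H_\lambda$, with inverse $\sum_{k\ge0}T_p^k$. Now apply (i). ∎

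**Proposition 3.2.** *One has $\mathbb F_S\,\theta_S=\theta_S\,\mathbb F$.*

*Proof.* Writing each sphere as a difference of two balls, we get
$$\sigma_p=(1+p^{-1})\,1_{\mathbb Z_p}-\big(1_{p\mathbb Z_p}+p^{-1}1_{p^{-1}\mathbb Z_p}\big).$$
By (2), the Fourier transform fixes $1_{\mathbb Z_p}$ and exchanges the two terms of the last bracket. Thus $\widehat{\sigma_S}=\sigma_S$. By (3) the claimed equality holds on even Schwartz functions, and it extends to $\mathcal H$ by continuity. ∎

### 3.2. The stability theorem

**Theorem 3.3.** *For every $\lambda>0$, the map $\theta_S$ is a bounded bijection of $\mathbf S_\lambda(\mathbb R,e_\infty)$ onto $\mathbf S_\lambda(X_S,\alpha)$, with bounded inverse.*

*Proof.* By Proposition 3.1, $\theta_S$ is a bounded invertible operator on $\mathcal H$ and $\theta_S\mathcal H_\lambda=\mathcal H_\lambda$. By Proposition 3.2, $\theta_S\mathbb F^{-1}=\mathbb F_S^{-1}\theta_S$. Since a bijection preserves intersections,
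$$\theta_S\big(\mathcal H_\lambda\cap\mathbb F^{-1}\mathcal H_\lambda\big)=\theta_S\mathcal H_\lambda\cap\mathbb F_S^{-1}\theta_S\mathcal H_\lambda=\mathcal H_\lambda\cap\mathbb F_S^{-1}\mathcal H_\lambda .$$
By (4), this is the assertion. ∎

The proof of Theorem A is complete.

**Remark 3.4.** (i) The triangle inequality, applied to each factor, gives bounds independent of $\lambda$:
$$\prod_p(1-p^{-1/2})\,\|f\|\le\|\theta_Sf\|\le\prod_p(1+p^{-1/2})\,\|f\|.$$

(ii) The two cutoffs need not be equal. The same proof shows that $\theta_S$ maps $\mathcal H_a\cap\mathbb F^{-1}\mathcal H_b$ onto $\mathcal H_a\cap\mathbb F_S^{-1}\mathcal H_b$ for all $a,b\ge0$.

## 4. Semilocal Hardy–Titchmarsh transform

### 4.1. Notation

The scaling operator $\mathbb S=-i(u\partial_u+\frac12)$ is the selfadjoint generator of the unitary group $(e^{it\mathbb S}f)(u)=e^{t/2}f(e^tu)$ on $\mathcal H$. Under the identification of §2.1, the maps $\mathbb F_\mu w_S$ and $\mathbb F_\mu w_\infty$ of [CCM] are both the Mellin transform
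$$\mathcal Uf(s)=\int_0^\infty f(u)\,u^{\frac12-is}\,\frac{du}u .$$
By Plancherel's theorem, $\mathcal U$ extends to a unitary from $\mathcal H$ onto $L^2(\mathbb R,ds/2\pi)$. It carries $e^{it\mathbb S}$ to multiplication by $e^{its}$, hence $\mathbb S$ to multiplication by $s$.

Let $L_p(z)=(1-p^{-z})^{-1}$, $L_\infty(z)=\pi^{-z/2}\Gamma(z/2)$ and $L_S=\prod_{v\in S}L_v$. Since $L_S$ has no zero or pole on the critical line, the formulas
$$\mathcal V_Sf(s):=\frac{\mathcal Uf(s)}{L_S(\frac12-is)},\qquad dm_S(s):=\big|L_S(\tfrac12-is)\big|^2\,\frac{ds}{2\pi}$$
define a unitary $\mathcal V_S:\mathcal H\to L^2(\mathbb R,dm_S)$. We set
$$\eta_Sf:=[1_{R_S}\otimes f],\qquad \xi_\infty(u):=2e^{-\pi u^2},\qquad\xi_S:=\eta_S\xi_\infty .$$

A pair $(D,\xi)$, with $D$ selfadjoint, is *cyclic* if the vectors $D^j\xi$, $j\ge0$, are defined and span a dense subspace. A *canonical form* is a unitary onto a space $L^2(\mathbb R,dm)$ which carries $D$ to multiplication by $s$ and $\xi$ to the constant $1$. The pair is *even* if it has a *grading*, that is, a selfadjoint unitary which fixes $\xi$ and anticommutes with $D$.

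The statement in [CCM] holds up to scalar normalizations, and our factors $2$ and $2\pi$ make it exact. To obtain a unit vector and a probability measure, put $c=\|\xi_S\|$ and use $\xi_S/c$, $dm_S/c^2$ and $c\,\mathcal V_S$.

### 4.2. The map $\eta_S$ and the canonical form

**Proposition 4.1.** *One has $\eta_S=\prod_p(1-T_p^*)^{-1}=(\theta_S^*)^{-1}$. In particular, $\eta_S$ is bounded and invertible, and it commutes with the scaling group.*

*Proof.* One has $(T_p^*f)(u)=f(pu)$, that is,
$$T_p^*=p^{-1/2}e^{i(\log p)\mathbb S}.\tag{5}$$
An element $\prod_p p^{n_p}$ of $\Gamma_+$ lies in $R_S$ exactly when all $n_p\ge0$. So (1) gives $\eta_Sf=\sum_{n_p\ge0}\prod_p(T_p^*)^{n_p}f$. This series converges absolutely in $\mathcal H$, hence also almost everywhere, and its sum is $\prod_p(1-T_p^*)^{-1}f$. ∎

*Proof of Theorem B.* (i) By (5), $\mathcal U$ carries $(1-T_p^*)^{-1}$ to multiplication by $(1-p^{-\frac12+is})^{-1}=L_p(\frac12-is)$. Apply Proposition 4.1.

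(ii) By (2), $1_{R_S}$ is fixed by the Fourier transform. The equality follows from (3) for even Schwartz functions, and by continuity in general.

(iii) Euler's integral gives $\mathcal U\xi_\infty(s)=L_\infty(\frac12-is)$, so that $\mathcal V_S\xi_S=1$ by (i). Like $\mathcal U$, the unitary $\mathcal V_S$ carries $\mathbb S$ to multiplication by $s$.

It remains to check cyclicity (compare [CCM, §4.3]). By induction, $\mathbb S^j\xi_\infty$ is $e^{-\pi u^2}$ times an even polynomial of degree exactly $2j$. These vectors therefore have the same span as the even Hermite functions, which is dense. By Proposition 4.1, the vectors $\mathbb S^j\xi_S=\eta_S\mathbb S^j\xi_\infty$ are defined and also span a dense subspace.

(iv) The operator $\mathbb F$ fixes $\xi_\infty$ and anticommutes with $\mathbb S$. By (ii),
$$\mathbb F_S\,\mathbb S^j\xi_S=\eta_S\,\mathbb F\,\mathbb S^j\xi_\infty=(-1)^j\,\mathbb S^j\xi_S .\tag{6}$$
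Thus $\mathcal V_S\mathbb F_S\mathcal V_S^{-1}$ agrees on polynomials with the symmetry $s\mapsto-s$. This symmetry is unitary, because $L_S(\frac12+is)=\overline{L_S(\frac12-is)}$ makes $dm_S$ even. Polynomials are dense by (iii), so the two operators coincide, and $\mathbb F_S$ is a grading. Any grading acts on the vectors $\mathbb S^j\xi_S$ as in (6), which proves uniqueness. ∎

**Remark 4.2.** Proposition 4.1 makes no use of $\mathbb F_S$, and it shows directly that (3) defines a unitary on $\mathcal H$.

Let $\phi$ be a Bruhat–Schwartz function invariant under $R_S^*\times\{\pm1\}$. A radial test function on $\mathbb Q_p$ is a finite combination of the $1_{p^n\mathbb Z_p}$. Hence $\phi(x)=\sum_j(1_{R_S}\otimes f_j)(\gamma_jx)$, a finite sum with $\gamma_j\in\Gamma_+$ and $f_j$ even Schwartz functions. Since $|\gamma_j|=1$, dilation by $\gamma_j$ changes neither the class of a function nor the class of its Fourier transform. With $f=\sum_jf_j$ we obtain
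$$[\phi]=\eta_Sf,\qquad[\widehat\phi\,]=\eta_S\mathbb Ff .$$
So $[\phi]\mapsto[\widehat\phi\,]$ is the restriction of $\eta_S\mathbb F\eta_S^{-1}$ to a dense subspace. As $\mathbb FT_p^*=T_p\mathbb F$, this operator equals $(\theta_S^*)^{-1}\theta_S\,\mathbb F$. It is unitary because $\theta_S$, a linear combination of commuting unitaries, is normal.
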